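\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\tr{{\rm tr}}
\def\PGaL{{\rm P\Gamma L}}

\begin{document}

\title{On the number of line-parallelisms of $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em line-spread} of $\PG(3,q)$ is a partition of its points into lines, and a {\em parallelism} is a partition of its lines into line-spreads. Pavese and Santonastaso characterized a class $\cT$ of parallelisms that consist of one Desarguesian spread and $q^2+q$ Hall spreads and admit a certain group of order $q^2$. They obtained $q^{(2+o(1))q}$ inequivalent examples. Here we construct $2^{(1/2-o(1))q^2}$ inequivalent parallelisms when $q$ is odd, and $2^{(1/8-o(1))q^2}$ when $q$ is an even square. Without any restriction on $q$, we obtain $q^{(3+o(1))q}$ inequivalent parallelisms made of one Desarguesian spread and $q^2+q$ Hall spreads. We also prove that the group hypothesis in the definition of $\cT$ is redundant, and we determine $|\cT|$ for every $q \ge 3$.
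\end{abstract}

\section{Introduction}

Let $q$ be a prime power. A {\em line-spread}, or simply a {\em spread}, of the projective space $\PG(3,q)$ is a set of $q^2+1$ lines partitioning the points. A {\em parallelism} is a set of $q^2+q+1$ spreads partitioning the lines. The $q+1$ lines meeting three pairwise skew lines form a {\em regulus} $\cR$. The transversals of $\cR$ form the {\em opposite regulus} $\cR^o$, which covers the same points. Hence, in a spread containing $\cR$, one may {\em switch} $\cR$, that is, replace it by $\cR^o$. A spread arising from a Desarguesian spread by switching pairwise disjoint reguli is called {\em subregular}, and it is a {\em Hall spread} if exactly one regulus is switched.

Denniston \cite{D1972} and Beutelspacher \cite{B1974} proved that $\PG(3,q)$ always has a parallelism. For $q \equiv 2 \pmod 3$, Penttila and Williams \cite{PW1998} found parallelisms all of whose spreads are Desarguesian. Further families were obtained from groups of central collineations by Johnson and his coauthors \cite{J2000, JP2002, DJM2008}; the monograph \cite{J2010} gives an account of these methods.

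More recently, Pavese and Santonastaso \cite{PS} considered the following situation. Fix a Desarguesian spread $\cD$ and a line $\ell_\infty \in \cD$, and let $E$ be the group of the $q^2$ elations of $\cD$ with axis $\ell_\infty$. Let $\cT$ be the class of $E$-invariant parallelisms that contain $\cD$ and whose other members are Hall spreads, each arising from some Desarguesian spread by switching a regulus of $\cD$ through $\ell_\infty$. They characterized $\cT$ by means of sets of Baer subpencils of $\PG(3,q^2)$. For the number of inequivalent members of $\cT$ they stated lower bounds of order $q^{q-1}q!$ for $q$ even and $q^{2q-3}$ for $q$ odd. Both have the form $q^{(2+o(1))q}$. To our knowledge, these are the best asymptotic lower bounds available for the number $P(q)$ of parallelisms of $\PG(3,q)$ up to collineations.

\subsection{Our Contribution}

Our main result, Theorem~\ref{bounds}, raises the exponent from order $q \log q$ to order $q^2$:
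\begin{align*}
& P(q) \ge 2^{(1/2-o(1))q^2} && \mbox{if $q$ is odd,} \\
& P(q) \ge 2^{(1/8-o(1))q^2} && \mbox{if $q$ is an even square.}
\end{align*}
More generally, for each fixed $e>1$ we get $P(q) \ge 2^{(2^{-e}-o(1))q^2}$ for even $q \equiv 1 \pmod e$. The proof consists in building a parallelism in which a quadratic number of reguli occur together with their opposite reguli, in such a way that all these pairs can be exchanged independently.

We also show that the invariance under $E$ follows from the other conditions defining $\cT$ (Theorem~\ref{char}), and we compute $|\cT|$. Moreover, we embed $\cT$ in a class that is $(q+1)^{q+1}$ times as large and whose members still consist of $\cD$ and Hall spreads. This gives
\begin{align*}
& P(q) \ge q^{(3+o(1))q} && \mbox{for all $q$.}
\end{align*}
Thus the bounds of \cite{PS} are improved for every large $q$. We do not reach a quadratic exponent for all odd powers of $2$. For instance, if $q-1$ is a large prime, then the last bound is the best we prove.

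Three ingredients come from earlier work. Exchanging one regulus and its opposite between two spreads is Johnson's derivation of a parallelism, see \cite[Theorem 175]{J2010}. Taking the orbit of a spread under a group of central collineations is the method of \cite{J2000, JP2002}. The pairs of opposite reguli in Lemma~\ref{andre} are those of the classical Andr\'e spreads \cite{A1954, Bruck}.

\section{Preliminary results}

Throughout, $q = p^m \ge 3$, with $p$ prime. For $x \in \F_{q^2}$ we write $N(x) = x^{q+1}$ and $T(x) = x + x^q$.

We use the following standard facts, see \cite{Bruck} and \cite[Chapters 15 and 17]{H1985}. Three pairwise skew lines lie in a unique regulus, and a Desarguesian spread contains the regulus through any three of its lines. Hall spreads are not Desarguesian. All Desarguesian spreads are projectively equivalent, and the stabilizer of one of them in $\PGaL(4,q)$ is ${\rm \Gamma L}(2,q^2)/\F_q^*$, a group of order
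\begin{equation}\label{stab}
2mq^2(q^4-1)(q+1).
\end{equation}

When $q$ is even, $\tr$ denotes the trace from $\F_q$ to $\F_2$. In this case we need the following instance of Weil's bound.

\begin{lemma}\label{weil}
Let $q$ be even, let $\rho_1, \dots, \rho_k \in \F_q$ be distinct, $k \ge 0$, and let
\[
f(X) = c_0 X + \sum_{j=1}^k \frac{c_j}{X+\rho_j} \ne 0, \qquad c_0 \in \F_q, \quad c_1, \dots, c_k \in \F_q^*.
\]
Then the sum $S$ of $(-1)^{\tr(f(r))}$ over $r \in \F_q \setminus \{\rho_1, \dots, \rho_k\}$ satisfies $|S| \le 2k\sqrt q$.
\end{lemma}
\begin{proof}
All poles of $f$ are simple. By \cite[Proposition 3.7.8]{St}, the function field of $Y^2+Y = f(X)$ has genus $k$ if $c_0 \ne 0$, and genus $k-1$ if $c_0 = 0$. It has $q+1+S$ or $q+2+S$ rational places, respectively. Now apply the Hasse--Weil bound \cite[Theorem 5.2.3]{St}.
\end{proof}

\subsection{The geometric setting}

We take $\{(X,Y) \mid X, Y \in \F_{q^2}\}$ as the $\F_q$-vector space underlying $\PG(3,q)$, and we let $\ell_\infty$ be the line $X = 0$. The lines skew to $\ell_\infty$ are the graphs of the $\F_q$-linear maps $X \mapsto aX + bX^q$, where $a, b \in \F_{q^2}$. We identify such a line with the map and with the pair $(a,b)$. In this way the lines skew to $\ell_\infty$ form a four-dimensional $\F_q$-vector space $V$. Its zero vector is the line $\ell_0 : Y = 0$.

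The map $(a,b)$ is singular precisely when the quadratic form
\[
Q(a,b) = N(a) - N(b)
\]
vanishes. Hence $v, v' \in V$ are skew if and only if $Q(v-v') \ne 0$. The terms {\em affine line} and {\em affine plane} always refer to $V$, so they denote sets of lines of $\PG(3,q)$. A coset $v + W$ of a subspace $W$ is {\em anisotropic} if $Q(w) \ne 0$ for all non-zero $w \in W$. Finally, $\cM$ denotes the set of lines meeting $\ell_\infty$ in exactly one point. The line set of $\PG(3,q)$ is the disjoint union $V \cup \cM \cup \{\ell_\infty\}$.

\begin{lemma}\label{planes}
The following hold.
\begin{itemize}
\item[i)] The reguli through $\ell_\infty$ are the sets $L \cup \{\ell_\infty\}$, where $L$ is an anisotropic affine line.
\item[ii)] The Desarguesian spreads through $\ell_\infty$ are the sets $\pi \cup \{\ell_\infty\}$, where $\pi$ is an anisotropic affine plane.
\end{itemize}
\end{lemma}
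\begin{proof}
Let $L = v + \langle w \rangle$, with $Q(w) \ne 0$. The $q+1$ members of $L \cup \{\ell_\infty\}$ are pairwise skew, and they all meet the $q+1$ lines $\langle (X, v(X)), (0, w(X)) \rangle$, $X \ne 0$. So they form a regulus. Since a regulus is determined by three of its lines, {\em i)} follows.

Let $\pi = v + \langle w, w' \rangle$ be an anisotropic affine plane. The projectivity $(X,Y) \mapsto (X, w^{-1}(Y - v(X)))$ fixes $\ell_\infty$ and maps $\pi$ to $\langle {\rm id}, w^{-1}w' \rangle$. This set is a ring by the Cayley--Hamilton theorem, and it has no zero divisors. It is therefore a field, and the spread is Desarguesian. Conversely, by {\em i)}, the $q^2$ lines of $V$ in a Desarguesian spread through $\ell_\infty$ form a set containing the affine line through any two of its elements. As $q \ge 3$, this set is an affine plane, and it is anisotropic because its members are pairwise skew.
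\end{proof}

For an anisotropic affine line $L$, let $L^o \subset \cM$ be the regulus opposite to $L \cup \{\ell_\infty\}$. If $L$ lies in an anisotropic affine plane $\pi$, we obtain the Hall spread
\[
\cH(\pi, L) = (\pi \setminus L) \cup L^o.
\]
This spread determines $\pi$ and $L$, since $\pi$ is the affine span of $\pi \setminus L$.

\begin{lemma}\label{partition}
Let $\pi$ be an anisotropic affine plane.
\begin{itemize}
\item[i)] As $L$ ranges over the affine lines of $\pi$, the sets $L^o$ partition $\cM$.
\item[ii)] If $\ell_0 \in \pi$ and $L \subset \pi$, then a line of $L^o$ meets $\ell_0$ if and only if $\ell_0 \in L$.
\item[iii)] Let $d = \langle w \rangle$ be a direction of $\pi$. The union $\cM_d$ of the sets $L^o$, where $L \subset \pi$ has direction $d$, depends only on $d$ and not on $\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
A line of $\cM$ has the form $\ell = \langle (X,Y), (0,Y') \rangle$, with $X, Y' \ne 0$. The map $v \mapsto v(X)$ is an affine bijection from $\pi$ to $\F_{q^2}$. Hence the members of $\pi$ that meet $\ell$ form the affine line
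\[
L = \{ v \in \pi \mid v(X) \in Y + \F_q Y' \}.
\]
This proves {\em i)} and {\em ii)}. Moreover, $L$ has direction $d$ if and only if $w(X) \in \F_q Y'$, a condition that does not involve $\pi$.
\end{proof}

For $z \in \F_{q^2}^*$, let $g_z$ be the projectivity $(X,Y) \mapsto (z^{-1}X, Y)$. These projectivities form a cyclic group $G$ of order $q^2-1$, which fixes $\ell_0$ and $\ell_\infty$ and acts on $V$ by
\[
g_z(a,b) = (za, z^q b).
\]
Define the {\em slope} of $(a,b) \ne (0,0)$ to be $b/a^q \in \F_{q^2} \cup \{\infty\}$, and let $\Delta_\nu$ consist of $\ell_0$ and the lines of slope $\nu$. Then $\Delta_\nu$ is a two-dimensional subspace of $V$, and $G$ acts regularly on $\Delta_\nu \setminus \{\ell_0\}$.

Suppose that $\nu \in \F_{q^2}$ and $N(\nu) \ne 1$. Then $\Delta_\nu = \{(a, \nu a^q) \mid a \in \F_{q^2}\}$ is anisotropic. Each of its affine lines not through $\ell_0$ has equation $T(ca) = 1$ for a unique $c \in \F_{q^2}^*$. Thus $G$ acts regularly on these $q^2-1$ affine lines as well.

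From now on, fix $s \in \F_q \setminus \{0,1\}$ and $\lambda \in \F_{q^2}$ with $N(\lambda) = s$. We introduce a second system of coordinates on $V$ by setting
\[
[x,y] = (x + \lambda^q y, \; \lambda x + y), \qquad x, y \in \F_{q^2}.
\]
Then $g_c[x,y] = [cx, cy]$ for $c \in \F_q^*$, and
\begin{equation}\label{form}
Q[x,y] = (1-s)\left(N(x) - N(y)\right).
\end{equation}

\begin{lemma}\label{andre}
For $x, y \in \F_{q^2}$ and $r \in \F_q^*$, the sets
\[
\{[x+u, y] \mid N(u) = r\} \quad \mbox{and} \quad \{[x, y+u] \mid N(u) = r\}
\]
are opposite reguli.
\end{lemma}
\begin{proof}
By \eqref{form}, each set consists of $q+1$ pairwise skew lines, and every line of the first set meets every line of the second.
\end{proof}

Consider the anisotropic affine planes
\[
\pi_1 = \{[x,1] \mid x \in \F_{q^2}\}, \qquad \pi_2 = \{[0,y] \mid y \in \F_{q^2}\}.
\]
The next result describes the slopes occurring in $\pi_1$ and how they change under switching.

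\begin{prop}\label{slopes}
The following hold.
\begin{itemize}
\item[i)] If $\nu = \infty$ or $N(\nu) \ne s$, then exactly one line of $\pi_1$ has slope $\nu$.
\item[ii)] The lines of $\pi_1$ whose slope has norm $s$ form the affine line
\[
L_1 = \{[x,1] \mid T(\lambda x) = -1-s\},
\]
which is contained in $\Delta_{-\lambda^q} \setminus \{\ell_0\}$.
\item[iii)] Let $t \in \F_q \setminus \{0,1,s\}$. The lines of $\pi_1$ whose slope has norm $t$ form a regulus $\cK_t$. The opposite regulus $\cK_t^o$ consists of one line of each slope of norm $t/s$.
\end{itemize}
\end{prop}
\begin{proof}
The vector $[x,1] = (x + \lambda^q, \lambda x + 1)$ is non-zero. It has slope $\infty$ if and only if $x = -\lambda^q$, and it has slope $\nu \in \F_{q^2}$ if and only if
\begin{equation}\label{sl1}
\lambda x - \nu x^q = \nu\lambda - 1.
\end{equation}
If $N(\nu) \ne s$, the left-hand side is a bijective function of $x$. This gives {\em i)}.

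Adding $\lambda^q$ times \eqref{sl1} to $\nu$ times its $q$-th power, we get
\begin{equation}\label{sl2}
(s - N(\nu))\, x = (s-1)\nu + (N(\nu) - 1)\lambda^q.
\end{equation}
If $N(\nu) = s$, then \eqref{sl2} forces $\nu = -\lambda^q$, and \eqref{sl1} becomes $T(\lambda x) = -1-s$. This proves {\em ii)}.

For $t \notin \{0,1,s\}$, put
\[
x_t = \frac{(1-t)\lambda^q}{t-s}, \qquad k_t = \frac{1-s}{t-s} \in \F_q^*.
\]
By \eqref{sl2}, $\cK_t = \{[x_t + k_t\nu, 1] \mid N(\nu) = t\}$. By Lemma~\ref{andre}, this is a regulus, and $\cK_t^o$ consists of the lines
\[
[x_t, 1 + k_t \nu] = k_t\left(\lambda^q(1+\nu), \; t + \nu\right), \qquad N(\nu) = t.
\]
Here $t + \nu = \nu(1+\nu)^q$, and $1 + \nu \ne 0$ because $t \ne 1$. So this line has slope $\nu/\lambda$, and {\em iii)} follows.
\end{proof}

\section{Parallelisms of \texorpdfstring{$\PG(3,q)$}{PG(3,q)}}

Let $e \ge 2$ be the multiplicative order of $s$. In the Desarguesian spread $\pi_1 \cup \{\ell_\infty\}$, the reguli
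\[
L_1 \cup \{\ell_\infty\}, \quad \cK_{s^2}, \quad \dots, \quad \cK_{s^{e-1}}
\]
are pairwise disjoint. Let $\cB$ be the spread obtained by switching all of them. If $e = 2$, only the first one is present. Next, fix $\omega \in \F_{q^2}^*$ and set
\[
L_2 = \{[0, c\omega] \mid c \in \F_q\}, \qquad \cH = \cH(\pi_2, L_2), \qquad \mu = \omega^{1-q}/\lambda.
\]
Note that $L_2 \subset \Delta_\mu$ and $N(\mu) = s^{-1}$. Let $z_0, \dots, z_q$ be coset representatives of $\F_q^*$ in $\F_{q^2}^*$, with $z_0 = 1$.

\begin{prop}\label{base}
The set
\[
\Pi_{\lambda, \omega} = \{g(\cB) \mid g \in G\} \cup \{g_{z_i}(\cH) \mid 0 \le i \le q\} \cup \left\{\Delta_\mu \cup \{\ell_\infty\}\right\}
\]
is a parallelism of $\PG(3,q)$.
\end{prop}
\begin{proof}
We first determine the lines covered by the spreads $g(\cB)$. By Proposition~\ref{slopes}, the switchings remove from $\pi_1$ all lines whose slope has norm in $\{s, \dots, s^{e-1}\}$. They insert $L_1^o$, together with one line of each slope having norm in $\{s^j \mid 1 \le j \le e-2\}$. Since $s^{e-1} = s^{-1}$, no slope of norm $s^{-1}$ occurs in $\cB \cap V$, and every other slope occurs exactly once. Also $\ell_0 \notin \cB$. Hence the $q^2-1$ sets $g(\cB \cap V)$, $g \in G$, partition $V \setminus C$, where
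\[
C = \{(a,b) \in V \mid N(a) = sN(b)\}.
\]
The sets $g(L_1)$ are the $q^2-1$ affine lines of $\Delta_{-\lambda^q}$ not through $\ell_0$. By Lemma~\ref{partition}, the reguli $g(L_1^o)$ partition the lines of $\cM$ skew to $\ell_0$.

It remains to cover $C$, the line $\ell_\infty$, and the lines of $\cM$ meeting $\ell_0$. The plane $g_z(\pi_2)$ has equation $a = z^{1-q}\lambda^q b$. So the planes $g_{z_i}(\pi_2)$ are the $q+1$ planes $a = \kappa b$ with $N(\kappa) = s$. Their union is $C$, and any two of them share only $\ell_0$. The sets $g_{z_i}(L_2)$ are the $q+1$ affine lines of $\Delta_\mu$ through $\ell_0$. It follows that the sets $g_{z_i}(\pi_2 \setminus L_2)$ partition $C \setminus \Delta_\mu$. By Lemma~\ref{partition}, the reguli $g_{z_i}(L_2^o)$ partition the lines of $\cM$ meeting $\ell_0$. The lines left over are those of the spread $\Delta_\mu \cup \{\ell_\infty\}$.
\end{proof}

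The useful feature of $\Pi_{\lambda,\omega}$ is that $\pi_1$ and $\pi_2$ have orthogonal directions. Indeed, for $c, r \in \F_q^*$, Lemma~\ref{andre} provides the opposite reguli
\begin{align*}
\cR_{c,r} & = \{[x,c] \mid N(x) = r\} \subset g_c(\pi_1), \\
\cR_{c,r}^o & = \{[0,y] \mid N(y-c) = r\} \subset \pi_2.
\end{align*}
The reguli $\cR_{c,r}$ are clearly pairwise disjoint.

\begin{defin}\label{adm}
A set $\cA \subseteq \F_q^* \times \F_q^*$ is {\em admissible} for $(\lambda,\omega)$ if
\begin{itemize}
\item[i)] $\cR_{c,r} \subset g_c(\cB)$ and $\cR_{c,r}^o \subset \cH$ for all $(c,r) \in \cA$;
\item[ii)] the reguli $\cR_{c,r}^o$, $(c,r) \in \cA$, are pairwise disjoint.
\end{itemize}
\end{defin}

\begin{theorem}\label{main}
If $\cA$ is admissible, then $\PG(3,q)$ has at least $2^{(q+1)|\cA|}$ distinct parallelisms whose spreads are Desarguesian or subregular.
\end{theorem}
\begin{proof}
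Let $I \subseteq \cA$. In $\cH$, switch the reguli $\cR_{c,r}^o$ with $(c,r) \in I$, and call the resulting spread $\cH_I$. For each $c \in \F_q^*$, switch in $g_c(\cB)$ the reguli $\cR_{c,r}$ with $(c,r) \in I$, and call the resulting spread $\cB_{c,I}$. These operations are legitimate by Definition~\ref{adm}. The new spreads are subregular, since the reguli involved lie in the parts of $\pi_2$ and $g_c(\pi_1)$ that had not been switched before.

For $(c,r) \in I$, the regulus $\cR_{c,r}$ moves from $g_c(\cB)$ to $\cH_I$, while $\cR_{c,r}^o$ moves from $\cH$ to $\cB_{c,I}$. Therefore the $q$ spreads of
\[
\Phi_I = \{\cH_I\} \cup \{\cB_{c,I} \mid c \in \F_q^*\}
\]
partition a set of lines that does not depend on $I$. Now choose subsets $I_0, \dots, I_q$ of $\cA$ and consider
\begin{equation}\label{family}
\left\{\Delta_\mu \cup \{\ell_\infty\}\right\} \cup \bigcup_{i=0}^q g_{z_i}(\Phi_{I_i}).
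\end{equation}
If all the $I_i$ are empty, this is $\Pi_{\lambda,\omega}$. By Proposition~\ref{base}, it is then a parallelism for every choice of the $I_i$. The unique spread of \eqref{family} containing $g_{z_i}(L_2^o)$ is $g_{z_i}(\cH_{I_i})$, and this spread determines $I_i$. So distinct choices give distinct parallelisms.
\end{proof}

\subsection{A characterization}

We turn to the class $\cT$. We may take $\cD = \Delta_0 \cup \{\ell_\infty\}$, where $\Delta_0 = \{(a,0) \mid a \in \F_{q^2}\}$. The group $E$ consists of the projectivities $(X,Y) \mapsto (X, Y + aX)$, which act on $V$ as the translations by vectors of $\Delta_0$.

Let $d_0, \dots, d_q$ be the one-dimensional subspaces of $\Delta_0$, and let $U_0, \dots, U_q$ be the three-dimensional subspaces of $V$ containing $\Delta_0$. Suppose that $W \subset U_j$ is an anisotropic two-dimensional subspace with $W \cap \Delta_0 = d_i$. We associate with $W$ the following $q+1$ sets of $q$ Hall spreads, which we call {\em $(i,j)$-blocks}.
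\begin{itemize}
\item The block {\em of the first kind} consists of the spreads $\cH(\sigma, \sigma \cap \Delta_0)$, where $\sigma$ ranges over the $q$ cosets of $W$ in $U_j$.
\item For each coset $\sigma$ of $W$ in $U_j$, there is a block {\em of the second kind}. It consists of $\cH(\sigma, \sigma \cap \Delta_0)$ and of the spreads $\cH(\pi, \sigma \cap \pi)$, where $\pi$ ranges over the $q-1$ cosets of $\Delta_0$ in $U_j$ other than $\Delta_0$.
\end{itemize}
A Hall spread $\cH(\pi,L)$ determines $\pi$. Hence a block determines its kind and $W$, and a block of the second kind also determines $\sigma$.

\begin{prop}\label{blocks}
Let $\theta$ be a permutation of $\{0, \dots, q\}$, and choose an $(i, \theta(i))$-block for each $i$. The spreads in these blocks, together with $\cD$, form a parallelism.
\end{prop}
\begin{proof}
We claim that every $(i,j)$-block partitions $(U_j \setminus \Delta_0) \cup \cM_{d_i}$. For the first kind, the sets $\sigma \setminus \Delta_0$ partition $U_j \setminus \Delta_0$, and the switched affine lines form the parallel class of direction $d_i$ in $\Delta_0$. For the second kind, $\sigma \setminus \Delta_0$ and the sets $\pi \setminus \sigma$ partition $U_j \setminus \Delta_0$, and the switched affine lines form the parallel class of direction $d_i$ in $\sigma$. In both cases the claim follows from Lemma~\ref{partition}. To conclude, note that the sets $U_j \setminus \Delta_0$ partition $V \setminus \Delta_0$, and the sets $\cM_{d_i}$ partition $\cM$.
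\end{proof}

Let $\cT'$ be the class of all parallelisms given by Proposition~\ref{blocks}. In contrast with the characterization in \cite[Section 3.1]{PS}, the next result assumes no automorphisms.

\begin{theorem}\label{char}
For a parallelism $\Pi$ containing $\cD$, the following are equivalent.
\begin{itemize}
\item[i)] Each spread of $\Pi \setminus \{\cD\}$ arises from a Desarguesian spread by switching a regulus of $\cD$ through $\ell_\infty$.
\item[ii)] $\Pi \in \cT'$, and all its blocks are of the first kind.
\item[iii)] $\Pi \in \cT$.
\end{itemize}
\end{theorem}
\begin{proof}
A block of the first kind is $E$-invariant, and its spreads are as in {\em i)}. So {\em ii)} implies {\em iii)}, and {\em iii)} implies {\em i)} by definition.

Assume {\em i)}. By Lemma~\ref{planes}, each spread of $\Pi \setminus \{\cD\}$ has the form $\cH(\pi, L)$ with $L \subset \Delta_0$. Since it is disjoint from $\cD$, we have $\pi \cap \Delta_0 = L$. Thus $\pi$ lies in exactly one $U_j$. The sets $\pi \setminus \Delta_0$ partition $V \setminus \Delta_0$, so each $U_j$ contains $(q^3-q^2)/(q^2-q) = q$ of these planes.

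Suppose that two of the planes in $U_j$ are not parallel. Then they meet in an affine line $L$, which must lie in $\Delta_0$. The two corresponding spreads both contain $L^o$, a contradiction. Hence the $q$ planes are the cosets in $U_j$ of a single subspace, and their spreads form an $(i,j)$-block of the first kind for some $i$. This block covers $\cM_{d_i}$, so distinct values of $j$ yield distinct values of $i$. This proves {\em ii)}.
\end{proof}

\section{The isomorphism issue}

Two parallelisms are {\em equivalent} if they lie in the same orbit of $\PGaL(4,q)$, so that $P(q)$ is the number of equivalence classes. To bound $P(q)$, we first exhibit large admissible sets and then count the members of $\cT$ and $\cT'$.

\subsection{The size of admissible sets}

We begin with the case where $q$ is odd. Here, if $w \in \F_{q^2}^*$ and $T(w) = 0$, then $w \notin \F_q$ and $w^2 = -N(w)$. Therefore
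\begin{equation}\label{nonsq}
-N(w) \mbox{ is a non-zero square of } \F_q \implies T(w) \ne 0.
\end{equation}

\begin{prop}\label{odd}
Assume that $q$ is odd, $s = -1$ and $T(\omega) = 0$. Then
\[
\cA = \{(c, c^2-1) \mid c \in \F_q^*, \ c^2 - 1 \mbox{ is a non-zero square of } \F_q\}
\]
is admissible. Its size is $\frac{q-5}{2}$ if $q \equiv 1 \pmod 4$, and $\frac{q-3}{2}$ if $q \equiv 3 \pmod 4$.
\end{prop}
\begin{proof}
Since $e = 2$, we have
\[
g_c(\cB) \cap V = \{[x,c] \mid T(\lambda x) \ne 0\}, \qquad \cH \cap V = \{[0,y] \mid T(y) \ne 0\}.
\]
Let $(c,r) \in \cA$. If $N(x) = r$, then $-N(\lambda x) = r$ is a non-zero square. By \eqref{nonsq}, $\cR_{c,r} \subset g_c(\cB)$.

A line $[0,y]$ belongs to $\cR_{c,r}^o$ if and only if
\[
N(y) + 1 = c\,T(y).
\]
For such a line, $T(y) = 0$ would give $-N(y) = 1$, against \eqref{nonsq}. Hence $\cR_{c,r}^o \subset \cH$. Moreover, $c = (N(y)+1)/T(y)$ is determined by $y$, so these reguli are pairwise disjoint.

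Finally, $c^2-1$ is a square if and only if $c = (u + u^{-1})/2$ for some $u \in \F_q^*$. The condition $c \notin \{0, \pm 1\}$ means that $u^4 \ne 1$, and each such $c$ comes from exactly two values of $u$. Thus $|\cA| = (q - 1 - \gcd(4,q-1))/2$.
\end{proof}

\begin{prop}\label{even}
Assume that $q$ is even, $s$ has order $e$ and $T(\omega) = 1$. Then there is an admissible set $\cA$ with
\[
|\cA| \ge \frac{q}{2^e} - 2(e-2)\sqrt q.
\]
\end{prop}
\begin{proof}
Note that $e \ge 3$, as $e$ is odd. We use only pairs of the form $(1,r)$, so condition {\em ii)} of Definition~\ref{adm} holds automatically. We shall define rational functions $f_t$, indexed by the $e$ elements $t$ of the group $\langle s \rangle$, such that condition {\em i)} holds whenever all the values $f_t(r)$ are defined and have trace zero.

Put $\delta = N(\omega)$. Since $\omega \notin \F_q$ is a root of $X^2 + X + \delta$, we have $\tr(\delta) = 1$. If $[0,c\omega] \in \cR_{1,r}^o$ for some $c \in \F_q$, then $\delta c^2 + c + 1 = r$. This gives $\delta r = (\delta c)^2 + \delta c + \delta$, whence $\tr(\delta r) = 1$. Setting $f_1(X) = \delta X$, we obtain
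\begin{equation}\label{condH}
\tr(f_1(r)) = 0 \implies \cR_{1,r}^o \subset \cH.
\end{equation}

On the other hand, $\cR_{1,r} \subset \cB$ provided that no line of $\cR_{1,r}$ has a slope whose norm lies in $\langle s \rangle \setminus \{1\}$. Suppose that $[x,1] \in \cR_{1,r}$ has a slope of norm $t \in \langle s \rangle \setminus \{1\}$. Then $N(\lambda x + 1) = tN(x + \lambda^q)$, that is,
\[
T(\lambda x) = \tau_t(r), \qquad \mbox{where } \tau_t(r) = \frac{(s+t)r + st + 1}{1+t}.
\]
If $\tau_t(r) \ne 0$, then $\lambda x \notin \F_q$, so the polynomial $X^2 + \tau_t(r)X + sr$ is irreducible over $\F_q$. Consequently, no such line exists when
\begin{equation}\label{condB}
\tau_t(r) \ne 0 \quad \mbox{and} \quad \tr\left(\frac{sr}{\tau_t(r)^2}\right) = 0.
\end{equation}

For $t = s$ we have $\tau_s(r) = 1+s$. So \eqref{condB} reads $\tr(f_s(r)) = 0$, where
\[
f_s(X) = \varepsilon X, \qquad \varepsilon = \frac{s}{(1+s)^2} = \frac{1}{1+s} + \frac{1}{(1+s)^2}.
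\]
Observe that $\varepsilon \ne 0$ and $\tr(\varepsilon) = 0$. In particular $\varepsilon \ne \delta$.

For $t \in \langle s \rangle \setminus \{1,s\}$, put
\[
\rho_t = \frac{st+1}{s+t}, \qquad A_t = \frac{s(1+t)^2}{(s+t)^2}.
\]
Then $\tau_t(r) \ne 0$ if and only if $r \ne \rho_t$, and in this case
\[
\frac{sr}{\tau_t(r)^2} = \frac{A_t}{r+\rho_t} + \frac{A_t\rho_t}{(r+\rho_t)^2}.
\]
Since $\tr$ is invariant under squaring, \eqref{condB} is equivalent to $r \ne \rho_t$ and $\tr(f_t(r)) = 0$, where
\[
f_t(X) = \frac{A_t + \sqrt{A_t\rho_t}}{X + \rho_t}.
\]
The numerator is non-zero, because $A_t \ne 0$ and $A_t + \rho_t = t(1+s)^2/(s+t)^2 \ne 0$. As $s^2 \ne 1$, the map $t \mapsto \rho_t$ is injective. So the poles $\rho_t$ form a set $Z$ of size $e-2$, and $Z$ contains $\rho_{1/s} = 0$.

By \eqref{condH} and \eqref{condB}, the set
\[
\cA = \{(1,r) \mid r \in \F_q \setminus Z, \ \tr(f_t(r)) = 0 \mbox{ for all } t \in \langle s \rangle\}
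\]
is admissible. For $J \subseteq \langle s \rangle$, let $f_J = \sum_{t \in J} f_t$. Then
\[
2^e |\cA| = \sum_{J \subseteq \langle s \rangle} \ \sum_{r \in \F_q \setminus Z} (-1)^{\tr(f_J(r))}.
\]
The empty set contributes $q - (e-2)$. Let $J \ne \emptyset$. Then $f_J \ne 0$, since the poles are distinct and $\delta$, $\varepsilon$, $\delta + \varepsilon$ are non-zero. If $f_J$ has $k$ finite poles, Lemma~\ref{weil} bounds the absolute value of the inner sum by
\[
2k\sqrt q + (e-2-k) \le 2(e-2)\sqrt q.
\]
Hence $2^e|\cA| \ge q - 2^e \cdot 2(e-2)\sqrt q$, as required.
\end{proof}

\subsection{The number of inequivalent parallelisms}

For $q$ even, the value of $|\cT|$ given below is the number of good sets found in \cite[Section 4.1]{PS}. For $q$ odd, that paper gives only a lower bound on $|\cT|$.

\begin{prop}\label{count}
We have $|\cT'| = (q+1)^{q+1}|\cT|$. If $q$ is even, then
\[
|\cT| = \left(\frac{q-2}{2}\right)^{q+1}(q+1)!.
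\]
If $q$ is odd and $n = \frac{q+1}{2}$, then
\[
|\cT| = (n!)^2 \sum_{h=0}^n \binom{n}{h}^2 \left(\frac{q-1}{2}\right)^{2h} \left(\frac{q-3}{2}\right)^{2(n-h)}.
\]
In both cases,
\begin{equation}\label{sandwich}
\left(\frac{q-3}{2}\right)^{q+1}(q+1)! \le |\cT| \le \left(\frac{q-1}{2}\right)^{q+1}(q+1)!.
\end{equation}
\end{prop}
\begin{proof}
Let $w_{ij}$ be the number of anisotropic two-dimensional subspaces $W \subset U_j$ with $W \cap \Delta_0 = d_i$. There are $(q+1)w_{ij}$ blocks with indices $(i,j)$, and $w_{ij}$ of them are of the first kind. A parallelism of $\cT'$ determines its blocks, since the block in $U_j$ consists of the spreads meeting $U_j \setminus \Delta_0$. By Proposition~\ref{blocks} and Theorem~\ref{char},
\begin{equation}\label{perm}
|\cT| = \sum_{\theta} \prod_{i=0}^q w_{i\theta(i)}, \qquad |\cT'| = (q+1)^{q+1}|\cT|,
\end{equation}
where $\theta$ ranges over the permutations of $\{0, \dots, q\}$.

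Write $d_i = \langle (\alpha,0) \rangle$ and $U_j = \Delta_0 + \langle (0,\beta) \rangle$, and put $\rho = N(\beta/\alpha)$. The two-dimensional subspaces of $U_j$ meeting $\Delta_0$ in $d_i$ are the spaces $\langle (\alpha, 0), (\alpha x, \beta) \rangle$, one for each of the $q$ cosets $x + \F_q$ in $\F_{q^2}$. Such a subspace is anisotropic if and only if the coset contains no element of norm $\rho$.

For $c \in \F_q$, the equality $N(x+c) = N(x)$ holds exactly when $c \in \{0, -T(x)\}$. Let $k$ be the number of elements of norm $\rho$ and trace zero. Then the $q+1$ elements of norm $\rho$ occupy $(q+1+k)/2$ cosets, and so
\[
w_{ij} = \frac{q-1-k}{2}.
\]
If $q$ is even, then $k = 1$. If $q$ is odd, then $k = 0$ or $k = 2$, according as $-\rho$ is a square of $\F_q$ or not. This proves \eqref{sandwich} and the formula for $q$ even.

Let $q$ be odd. Then $N(\alpha)$ is a square for exactly $n$ indices $i$, and $-N(\beta)$ is a square for exactly $n$ indices $j$. After reordering, $(w_{ij})$ consists of four constant $n \times n$ submatrices, with entry $\frac{q-1}{2}$ in the two diagonal ones and $\frac{q-3}{2}$ in the other two. Exactly $(n!)^2\binom{n}{h}^2$ permutations use $h$ entries of the first diagonal submatrix, and each of them also uses $h$ entries of the second. The formula now follows from \eqref{perm}.
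\end{proof}

We can now prove the bounds announced in the Introduction.

\begin{theorem}\label{bounds}
Let $q = p^m \ge 3$.
\begin{itemize}
\item[i)] If $q$ is odd, then
\[
P(q) \ge \frac{2^{(q+1)(q-5)/2}}{mq^{15}},
\]
and $q-5$ can be replaced by $q-3$ when $q \equiv 3 \pmod 4$.
\item[ii)] If $q$ is even and $e > 1$ divides $q-1$, then
\[
P(q) \ge \frac{2^{(q+1)\left(2^{-e}q - 2(e-2)\sqrt q\right)}}{mq^{15}}.
\]
In particular, $P(q) \ge 2^{(q+1)(q/8 - 2\sqrt q)}/(mq^{15})$ if $q$ is an even square.
\item[iii)] For every $q$, the number of mutually inequivalent parallelisms consisting of one Desarguesian spread and $q^2+q$ Hall spreads is at least
\[
\frac{(q+1)^q}{2mq^2(q^4-1)}\,|\cT| = q^{(3+o(1))q}.
\]
For $q \ge 7$, this is larger than the total number of parallelisms in $\cT$.
\end{itemize}
\end{theorem}
\begin{proof}
An equivalence class has at most
\[
|\PGaL(4,q)| = mq^6(q^2-1)(q^3-1)(q^4-1) < mq^{15}
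\]
members. So {\em i)} follows from Theorem~\ref{main} and Proposition~\ref{odd}. Likewise, {\em ii)} follows from Theorem~\ref{main} and Proposition~\ref{even}, applied to an element $s \in \F_q^*$ of order $e$. If $q$ is an even square, we may take $e = 3$.

In a parallelism of $\cT'$, the only Desarguesian spread is $\cD$. Hence a collineation mapping one member of $\cT'$ to another stabilizes $\cD$. By \eqref{stab}, an equivalence class contains at most $2mq^2(q^4-1)(q+1)$ members of $\cT'$. Proposition~\ref{count} now gives the bound in {\em iii)}, and \eqref{sandwich} gives its asymptotic form. Finally, for $q \ge 7$ we have $q + 1 > 2m$, so that $(q+1)^q \ge (q+1)^7 > 2mq^6$.
\end{proof}

\subsection{Further comments}

\begin{remark}
By \eqref{sandwich}, $|\cT| = q^{2q}\,2^{-\Theta(q)}$. The orders of magnitude quoted from \cite{PS} in the Introduction should therefore be read up to a factor exponential in $q$, which does not affect our comparisons. It also follows that no sharper count within $\cT$ could reach the bounds of Theorem~\ref{bounds}. Indeed, the proportion of equivalence classes of parallelisms that meet $\cT$ tends to $0$ as $q$ grows.
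\end{remark}

\begin{remark}
Let $q = 2^m$, and suppose that $m$ has a divisor $d$ with $2 \le d \le \frac12 \log_2 m$. Then $e = 2^d - 1$ divides $q-1$ and $e < \sqrt m$. For such $m$, part {\em ii)} of Theorem~\ref{bounds} yields
\[
\log_2 P(q) \ge q^{2-o(1)}.
\]
These exponents $m$ form a set of natural density $1$, because the sum of the reciprocals of the primes diverges. On the other hand, part {\em ii)} gives nothing when $q-1$ has no small prime divisor. We leave open whether there is a constant $c > 0$ such that $P(q) \ge 2^{cq^2}$ for all sufficiently large even $q$.
\end{remark}

\end{document}
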